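\documentclass{amsart}
\usepackage{amssymb, latexsym, amsthm}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\oQ}{\overline{\Q}}
\newcommand{\oq}{\oQ^{\times}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\di}{\textup{div}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vphi}{\varphi}

\begin{document}

\title[Multiplicative approximation from arbitrary fields]{A short proof of multiplicative approximation\\ by the Weil height, for arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50, 11R04, 20C05}
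\keywords{Weil height, field norm, group ring}

\begin{abstract}
Let $K_1, \dots, K_N$ be subfields of $\oQ$, and let $\alpha \ne 0$ be an algebraic number that is a limit, for the Weil
height, of roots of elements of $K_1^{\times} \cdots K_N^{\times}$. Grizzard and Vaaler proved that a nonzero power of
$\alpha$ lies in this group, provided that each pair of fields satisfies a Galois condition. We give a short proof that
needs no condition on the fields and also covers the most general form of their theorem. In place of functional analysis
it uses a normalized field norm and Maschke's argument in the rational group ring of a finite Galois group.
\end{abstract}

\maketitle

\section{Introduction}

All fields in this note lie in a fixed algebraic closure $\oQ$ of $\Q$, and they may have infinite degree. The absolute
logarithmic Weil height on $\oq$ is denoted by $h$. For a subgroup $\Gamma \subseteq \oq$ and a number $\alpha \in \oq$, put
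\[
\Gamma^{\di} = \{\gamma \in \oq : \text{$\gamma^m \in \Gamma$ for some integer $m \ge 1$}\},
\qquad
h_{\Gamma}(\alpha) = \inf_{\gamma \in \Gamma} h(\alpha/\gamma).
\]
We are interested in groups $\Gamma$ for which $h_{\Gamma}$ vanishes only on $\Gamma$. The group $(K^{\times})^{\di}$ has
this property. That is due to de la Maza and Friedman \cite[Theorem 2]{dlmf} for a number field $K$, and to Grizzard and
Vaaler \cite[Corollary 1.2]{GV} for any $K$. The main result of \cite{GV} extends it to fields $K_1, \dots, K_N$ such that
\begin{equation}\label{galois}
\text{for all $i \ne j$, at least one of $K_i$ and $K_j$ is Galois over $K_i \cap K_j$.}
\end{equation}
The short proof given here does not use this condition.

\begin{theorem}\label{thm1}
Let $K_1, \dots, K_N$ be any subfields of $\oQ$, and let
\[
\Gamma = (K_1^{\times} K_2^{\times} \cdots K_N^{\times})^{\di}.
\]
A number $\alpha \in \oq$ satisfies $h_{\Gamma}(\alpha) = 0$ if and only if it belongs to $\Gamma$.
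\end{theorem}

The theorem can be restated without extracting roots.

\begin{corollary}\label{cor1}
Let $K_1, \dots, K_N$ be any subfields of $\oQ$, and let $\alpha \in \oq$. Suppose that for each $\ep > 0$ the inequality
\[
h\bigl(\alpha^m / (\beta_1 \cdots \beta_N)\bigr) < \ep |m|
\]
has a solution with $m$ a nonzero integer and $\beta_n \in K_n^{\times}$. Then some nonzero power of $\alpha$ belongs to
$K_1^{\times} \cdots K_N^{\times}$.
\end{corollary}

\begin{proof}
If $\gamma^m = \beta_1 \cdots \beta_N$, then $\gamma \in \Gamma$ and $h(\alpha/\gamma) < \ep$. Hence
$h_{\Gamma}(\alpha) = 0$, and Theorem \ref{thm1} applies.
\end{proof}

Under (\ref{galois}) these statements are \cite[Theorem 1.3 and Corollary 1.4]{GV}. The most general result of that paper,
\cite[Theorem 8.1]{GV}, also allows kernels of norm maps. We prove it, again without (\ref{galois}), as Theorem \ref{main}.

Grizzard and Vaaler work in the Banach space of Allcock and Vaaler \cite{AV}. They attach a projection to each field, use
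(\ref{galois}) to show that these projections commute, and combine them into one continuous projection. We instead treat
one number $\alpha$ at a time. The normalized norm to a finite Galois extension $L/\Q$ containing $\alpha$ moves every
approximation to $\alpha$ into $(L^{\times})^{\di}$ without making it worse. There the projections are elements of the group
ring of $\Gal(L/\Q)$. The right ideal that they generate has a complement whether or not they commute, and this is enough.

The two lemmas we need are known, and we prove both. Lemma \ref{lemavg} is due to Fili and Miner \cite[section 2.3]{FM} for
number fields, and it is contained in \cite[sections 6 and 7]{GV} in general. Lemma \ref{lemideal} is a case of Maschke's
theorem. In related work, Fili and Miner \cite{FM} study sums of subspaces attached to number fields by means of an $L^2$
inner product, and Biasse, Fieker, Hofmann and Page \cite{BFHP} use ideals generated by subgroup sums in a group ring to
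compare a number field with its subfields. The contribution of this note is the way the two lemmas are combined in
Section \ref{secmain}.

\section{The height as a norm}\label{secnorm}

Let $\G = \oq/\Tor\bigl(\oq\bigr)$, written additively, and let $\vphi : \oq \to \G$ be the quotient map. Being divisible
and torsion free, $\G$ is a vector space over $\Q$, and $\Aut(\oQ/\Q)$ acts on it linearly with finite orbits. The height
descends to a Galois invariant norm on $\G$ (see \cite[section 1.5]{BG}). That is, $h(x) > 0$ for $x \ne 0$, and
\begin{equation}\label{norm}
h(x + y) \le h(x) + h(y), \qquad h(rx) = |r|\, h(x), \qquad h(\sigma x) = h(x)
\end{equation}
for $x, y \in \G$, $r \in \Q$ and $\sigma \in \Aut(\oQ/\Q)$. We use no other property of $h$, and we give $\G$ the
topology of this norm.

A field $K$ determines the subspace
\[
\D_K = \big\{m^{-1} \vphi(\beta) : \beta \in K^{\times},\ m = 1, 2, \dots \big\}.
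\]
By clearing denominators we see that $\vphi(\gamma)$ lies in $\D_{K_1} + \cdots + \D_{K_N}$ exactly when a positive power of
$\gamma$ is a root of unity times an element of $K_1^{\times} \cdots K_N^{\times}$. So the group $\Gamma$ of Theorem
\ref{thm1} is the full inverse image of this sum, and $h_{\Gamma}(\alpha)$ is the distance from $\vphi(\alpha)$ to the sum.
Theorem \ref{thm1} therefore says that $\D_{K_1} + \cdots + \D_{K_N}$ is closed in $\G$.

\section{Averaging over Galois orbits}\label{secavg}

For a field $K$ and a point $x \in \G$, let $S_K x$ be the mean of the points in the orbit of $x$ under $\Aut(\oQ/K)$.

Suppose that $L/\Q$ is a finite Galois extension with group $G$. The subspace $\D_L$ is stable under $\Aut(\oQ/\Q)$, and the
action on it factors through $G$. Thus $\D_L$ is a left module over the group ring $\Q[G]$. If $H$ is the image of
$\Aut(\oQ/K)$ in $G$, then
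\begin{equation}\label{avg}
S_K x = \frac{1}{|H|} \sum_{\sigma \in H} \sigma x \qquad \text{for all $x \in \D_L$},
\end{equation}
because each point of the orbit occurs equally often in the sum. In particular, $S_K$ acts on $\D_L$ as an element of
$\Q[G]$. Note that every finite subset of $\G$ lies in $\D_L$ for some such $L$.

\begin{lemma}\label{lemavg}
For every field $K$, the map $S_K$ is a linear projection of $\G$ onto $\D_K$, and $h(S_K x) \le h(x)$ for all $x \in \G$.
If $L/\Q$ is a finite Galois extension, then $S_L S_K = S_K S_L$.
\end{lemma}

\begin{proof}
Linearity and the inequality follow from (\ref{avg}) and (\ref{norm}). If $x = \vphi(\alpha)$ with $\alpha \in L^{\times}$
in (\ref{avg}), then $|H|\, S_K x$ is the class of $\prod_{\sigma \in H} \sigma \alpha$. This product is fixed by
$\Aut(\oQ/K)$, so it lies in $K^{\times}$. Hence $S_K$ maps $\G$ into $\D_K$, and clearly it fixes each point of $\D_K$.

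For the last assertion, let $x \in \G$ and choose a finite Galois extension $L'/\Q$ with $L \subseteq L'$ and
$x \in \D_{L'}$. By (\ref{avg}), both $S_K$ and $S_L$ act on $\D_{L'}$ as elements of $\Q[\Gal(L'/\Q)]$. The second element is
the mean of the normal subgroup $\Gal(L'/L)$, so it is central. Therefore $S_L S_K x = S_K S_L x$.
\end{proof}

We write $I$ for the identity map of $\G$, and we set
\[
\E_K = \ker S_K = (I - S_K)\G.
\]
These objects agree with those in \cite{GV}. There $\G$ is identified with a space $\mathcal{F}$ of functions whose
$L^1$-norm is $2h$, so that ``$\mathcal{F}$-closed'' means closed in $\G$. The point $S_K x$ is defined there as the Haar
integral of $\sigma x$ over $\Aut(\oQ/K)$, which is the mean of the orbit.

\section{Right ideals in a group ring}\label{secideal}

\begin{lemma}\label{lemideal}
Let $G$ be a finite group, and let $p_1, \dots, p_N$ belong to $R = \Q[G]$. Then there is an element $u \in R$ such that
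\[
1 - u \in p_1 R + \cdots + p_N R \qquad \text{and} \qquad u p_1 = \cdots = u p_N = 0.
\]
\end{lemma}

\begin{proof}
Give $R$ the rational inner product for which $G$ is an orthonormal basis, and let $J$ be the right ideal
$p_1 R + \cdots + p_N R$. Then $R = J \oplus J^{\perp}$. Right multiplication by an element of $G$ permutes the basis and
maps $J$ onto itself, so $J^{\perp}$ is also a right ideal. Let $u$ be the component of $1$ in $J^{\perp}$. Then
$1 - u \in J$, and $u p_n = p_n - (1 - u) p_n$ belongs to $J^{\perp} \cap J = \{0\}$.
\end{proof}

\section{The general theorem and its proof}\label{secmain}

By Section \ref{secnorm}, Theorem \ref{thm1} is the case $M = N$ of the following result.

\begin{theorem}\label{main}
Let $K_1, \dots, K_N$ be any subfields of $\oQ$, and let $0 \le M \le N$. Then the subspace
\[
\W = \D_{K_1} + \cdots + \D_{K_M} + \E_{K_{M+1}} + \cdots + \E_{K_N}
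\]
is closed in $\G$.
\end{theorem}

\begin{proof}
Put $P_n = S_{K_n}$ for $n \le M$, and $P_n = I - S_{K_n}$ for $n > M$, so that $\W = P_1 \G + \cdots + P_N \G$. Let
$x \in \G$, and choose a finite Galois extension $L/\Q$, with group $G$, such that $x \in \D_L$. By (\ref{avg}), each $P_n$
acts on $\D_L$ as an element $p_n$ of $\Q[G]$. Let $u = \sum_{\sigma \in G} u_{\sigma} \sigma$ be given by Lemma
\ref{lemideal}, and write $1 - u = \sum_n p_n r_n$ with $r_n \in \Q[G]$. Then
\begin{equation}\label{inW}
x - ux = \sum_{n = 1}^N P_n (r_n x) \in \W.
\end{equation}

Now let $w = \sum_n P_n y_n$ be any point of $\W$. By Lemma \ref{lemavg}, the map $S_L$ takes values in $\D_L$ and commutes
with each $P_n$. Hence
\[
u S_L w = \sum_{n = 1}^N u p_n S_L y_n = 0.
\]
As $S_L x = x$, it follows that $ux = u S_L (x - w)$. From (\ref{norm}) and Lemma \ref{lemavg} we obtain
\begin{equation}\label{bound}
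h(ux) \le \Bigl(\sum_{\sigma \in G} |u_{\sigma}|\Bigr)\, h(x - w) \qquad \text{for all $w \in \W$}.
\end{equation}
If $x$ is in the closure of $\W$, then (\ref{bound}) forces $ux = 0$, and (\ref{inW}) gives $x \in \W$.
\end{proof}

We end with three comments, which are not needed for the proof.

First, the argument estimates the distance to $\W$. The element $u$ constructed in Lemma \ref{lemideal} is an orthogonal
projection of the unit vector $1$, so $\sum u_{\sigma}^2 \le 1$. Thus (\ref{inW}), (\ref{bound}) and Cauchy's inequality give
\begin{equation}\label{dist}
[L : \Q]^{-1/2}\, h(ux) \le \inf_{w \in \W} h(x - w) \le h(ux) \qquad \text{for all $x \in \D_L$}.
\end{equation}

Second, here is an example in which (\ref{galois}) fails. Take $M = N = 2$, let $K_1$ and $K_2$ be generated by two different
cube roots of $2$, and let $L = K_1 K_2$. Then $G$ is the symmetric group on three letters, and $p_n = (1 + \tau_n)/2$ for two
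different transpositions $\tau_1$ and $\tau_2$. An element $\sum v_{\sigma} \sigma$ lies in $J^{\perp}$ exactly when
$v_{\tau_n \sigma} = -v_{\sigma}$ for all $\sigma$ and $n$, and so $u = \frac16 \sum \sgn(\sigma)\, \sigma$. By (\ref{dist}), a
number $\alpha \in L^{\times}$ belongs to $(K_1^{\times} K_2^{\times})^{\di}$ if and only if
$\prod_{\sigma \in G} (\sigma \alpha)^{\sgn(\sigma)}$ is a root of unity.

Third, the operator $u S_L$ depends on $L$, and for arbitrary fields we do not assert that a single continuous projection maps
$\G$ onto $\W$. Under (\ref{galois}), such a projection is obtained in \cite{GV} in the course of the proof, and it can also be
read off from (\ref{avg}). Indeed, of the subgroups $H$ attached to any two of the fields, one then normalizes the other, so
their means commute. Hence the $P_n$ commute, and $I - (I - P_1) \cdots (I - P_N)$ is a continuous projection onto $\W$.

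\end{document}
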